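\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{Step #1}:}}

\begin{document}

\title{Homotopy types of Gromov--Thurston manifolds of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1987, Gromov and Thurston built negatively curved manifolds as cyclic
coverings of a closed hyperbolic manifold $M$, branched along a totally
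geodesic submanifold $B$ of codimension two. Sisto and Viaggi recently took up
their classification up to homotopy equivalence, for $B$ connected, and
distinguished them under size and arithmetic conditions on the degrees.

We solve this classification problem, in all dimensions $d\geq4$ and all
degrees $k\geq2$, for pairs $(M,B)$ without symmetries: the homotopy type
determines the degree, the pair and the covering. More generally, a homotopy
type contains at most $2a-1$ coverings of pairs with at most $a$ symmetries.
For an arbitrary fixed pair, at most finitely many degrees share their homotopy
type with another degree.
\end{abstract}

\maketitle

\section{Introduction}

In the Eighties, Gromov and Thurston \cite{GT} found closed manifolds of every
dimension $d\geq4$ that carry metrics of curvature arbitrarily close to $-1$,
but no hyperbolic metric. They are cyclic branched coverings of hyperbolic
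manifolds. Since then, such coverings have provided examples of convex
projective manifolds \cite{Kap}, Einstein manifolds \cite{FP} and Anti-de Sitter
spacetimes \cite{MST}; see \cite{Ham} for a recent account.

Mostow's theorem does not apply to these manifolds, and it is hard to decide when
two of them are homotopy equivalent. Sisto and Viaggi \cite{SV} point out that
this is unclear even for two coverings of different degrees with the same base
and branch locus. The Euler characteristic separates these in even dimension,
but it gives nothing in odd dimension. Using group-theoretic Dehn filling, they
obtain criteria which apply to large degrees with suitable prime factors.

Here we classify the coverings of all degrees when the base has no symmetry
preserving the branch locus, and we bound the ambiguity in general. This is the
content of Theorem \ref{teo:main}.

\subsection{The classification}

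We adopt the setting of \cite{SV}, with $d\geq4$ throughout. A \emph{pair}
$(M,B)$ consists of a closed, connected, oriented hyperbolic $d$-manifold $M$
and a connected totally geodesic submanifold $B$ of codimension two. It comes
with a \emph{wall}: a compact, connected, orientable, totally geodesic
hypersurface $W\subset M$ with $\partial W=B$. A \emph{symmetry} of the pair is
an isometry of $M$ preserving $B$. The pair is \emph{asymmetric} if its only
symmetry is the identity.

Intersection with $W$ defines a homomorphism
$w\colon\pi_1(M\smallsetminus B)\to\Z$. Its reduction modulo $k$ gives a cyclic
covering $M_k\to M$ of degree $k$, branched along $B$. We endow $M_k$ with the
pulled-back cone metric. When $k\geq2$, we call $M_k\to M$ a \emph{GT covering}.
Two GT coverings $M_k\to M$ and $M'_{k'}\to M'$ are \emph{equivalent} if some
isometry $M_k\to M'_{k'}$ covers an isometry $M\to M'$. In that case $k=k'$ and
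the two pairs are isometric.

\begin{theorem}\label{teo:main}
Let $a\geq1$. Suppose that $n$ pairwise inequivalent GT coverings have homotopy
equivalent total spaces, and that each of the underlying pairs has at most $a$
symmetries. Then $n\leq 2a-1$.
\end{theorem}

The pairs, the walls and the degrees are all allowed to vary. Taking $a=1$ we
get:

\begin{cor}\label{cor:main}
Two GT coverings of asymmetric pairs have homotopy equivalent total spaces if
and only if they are equivalent.
\end{cor}

Asymmetry is easy to arrange. If $M$ is arithmetic of simplest type, then $W$
lifts to a finite cover of $M$ where it defines an asymmetric pair
(Proposition \ref{prop:asym}).

\subsection{Coverings of a fixed pair}

We say that a pair is a \emph{double} if $M$ is the double of a compact connected
hyperbolic manifold $H$ with totally geodesic boundary, and
$W\subset\partial H$.

\begin{theorem}\label{teo:fixed}
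Fix a pair $(M,B)$ with its wall, and let $1\leq k<k'$. Then $M_k$ and $M_{k'}$
are not homotopy equivalent in each of the following cases:
\begin{enumerate}
\item the pair is asymmetric;
\item the pair is a double;
\item $k'>J$, where $J$ depends only on $(M,B)$ and $W$.
\end{enumerate}
In general, if the pair has $a$ symmetries, each homotopy type occurs for at
most $2a-1$ degrees.
\end{theorem}

\subsection{About the results}

The closest earlier statements are in \cite{SV}. For a fixed pair, Theorem B
there gives a constant $I$ such that $M_k\not\simeq M_{k'}$ whenever
$k/\gcd(k,k')$ or $k'/\gcd(k,k')$ exceeds $I$. Thus it says nothing about small
degrees, or about the degrees $2j$ and $3j$. Theorem \ref{teo:fixed}(3) removes
the arithmetic condition, and its proof uses a counting theorem of \cite{SV}.
Cases (1) and (2) have no condition on the degrees at all.

For two different pairs, \cite[Theorem E]{SV} distinguishes the coverings if
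$d\geq5$, the branch loci are not isometric, both degrees are large, and one of
them has only large prime factors. For asymmetric pairs,
Corollary \ref{cor:main} needs none of these hypotheses, and it recovers the
whole covering. Nothing is assumed on the normal injectivity radius of $B$.

We do not obtain a complete classification in the presence of symmetries. In
particular, for an odd-dimensional pair which is neither asymmetric nor a
double, finitely many degrees remain undecided (see Remark \ref{rem:limit}).
We also leave open the question from \cite{SV} of whether the simplicial volume
of $M_k$ is strictly increasing in $k$.

\subsection{Rotations at infinity}

The deck group $C$ of $M_k\to M$ sits in the finite group
$G=\Out(\pi_1(M_k))$. We cannot assume that $G$ acts on $M_k$, but the
automorphisms of $\pi_1(M_k)$ do act on its boundary sphere. The lifts of $B$
leave a pattern of codimension-two spheres there.

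We show that an automorphism preserving this pattern comes from an isometry.
Smith theory implies that it extends to the orbifold fundamental group of
$M_k/C$. Mostow rigidity for $M$ then reduces the question to automorphisms
acting trivially on $\pi_1(M)$, and these are excluded by means of an action
on a tree.

\subsection{Counting in the outer automorphism group}

Since $B$ is connected, each non-trivial element of $C$ determines the pattern.
For an asymmetric pair it follows that $C$ is malnormal in $G$. The non-trivial
elements of its conjugates therefore fill at least half of $G$, and there is no
room for a second conjugacy class of such subgroups.

This count is classical in the theory of Frobenius groups. The idea of comparing
deck groups inside one finite group comes from dimension three, where it is used
to recognise knots from their cyclic branched coverings \cite{Koj,RZ,BFMPZ}.

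\subsection*{Organisation of the paper}

Section \ref{sec:groups} describes the groups attached to a GT covering and
their action at infinity. Section \ref{sec:rigidity} proves that the orbifold
group is rigid. Theorems \ref{teo:main} and \ref{teo:fixed} are proved in
Sections \ref{sec:count} and \ref{sec:fixed}, respectively.
Section \ref{sec:asym} constructs asymmetric pairs.

\section{The groups of a GT covering}\label{sec:groups}

In this section we fix a GT covering $M_k\to M$ and collect the facts that we
need about its fundamental group.

\subsection{The orbifold group}

Let $X$ be the universal cover of $M_k$. The cone angle is $2\pi k$, so $X$ is
$\mathrm{CAT}(-1)$; see \cite[Section 2]{SV}. Put $\Gamma=\pi_1(M_k)$ and
$\Lambda=\pi_1(M)$. Let $Q$ be the group of all lifts to $X$ of the deck
transformations of $M_k\to M$. It contains $\Gamma$ as a normal subgroup of
index $k$. It is the fundamental group of the orbifold with underlying space $M$
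and isotropy $\Z/k\Z$ along $B$. We denote by $K$ the kernel of $Q\to\Lambda$,
so that $X/K=\Hyp^d$.

\begin{defi}[Axes]
An \emph{axis} is a component $A$ of the preimage of $B$ in $X$. We write $D_A$
for its pointwise stabiliser in $Q$, and $P_A$ for its stabiliser in $\Gamma$.
\end{defi}

An axis is a convex copy of $\Hyp^{d-2}$, on which $P_A\cong\pi_1(B)$ acts
cocompactly. The group $P_A$ injects in $\Lambda$. The group $D_A$ is cyclic of
order $k$, and $Q=\Gamma D_A$. The stabiliser of $A$ in $Q$ is $P_A\times D_A$.
The preimage of $B$ in $M_k$ is connected, so $\Gamma$ permutes the axes
transitively.

\begin{lemma}\label{lem:finite}
Every non-trivial finite subgroup of $Q$ lies in exactly one $D_A$. In
particular, the $D_A$ are the maximal finite subgroups, and the normaliser of
$D_A$ is $P_A\times D_A$.
\end{lemma}

\begin{proof}
The fixed set of such a subgroup is non-empty and convex. Since $Q$ acts freely
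off the axes, it is contained in a single axis $A$. The stabiliser of a point of
$A$ is $D_A$.
\end{proof}

\begin{lemma}\label{lem:free}
The group $K$ is virtually free, and is generated by the torsion elements of $Q$.
\end{lemma}

\begin{proof}
The preimage of $B$ in $\Hyp^d$ is a locally finite union of disjoint totally
geodesic subspaces of codimension two. We use the usual Morse argument for such
arrangements (compare \cite{ACT}). The distance from a generic point has exactly
one critical point on each subspace, a non-degenerate minimum. Each time a
growing ball reaches a new subspace, the complement of the arrangement in the
ball acquires one $1$-cell, which represents a meridian. So the fundamental
group of the complement is free on a set of meridians, one for each subspace.

The group $K$ is obtained by killing their $k$-th powers, and is thus a free
product of groups of order $k$. Its finite-index subgroup $K\cap\Gamma$ is
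torsion-free, hence free. Finally, $K$ contains all the torsion of $Q$ because
$\Lambda$ is torsion-free.
\end{proof}

\subsection{The boundary at infinity}

The groups $\Gamma$ and $Q$ are hyperbolic, with boundary $S=\partial X$. An
axis $A$ is the union of the geodesics with both endpoints in $\partial A$.
Hence $\partial A'\subset\partial A$ implies $A'=A$.

\begin{lemma}\label{lem:sphere}
The pair $(S,\partial A)$ is homeomorphic to the standard pair
$(S^{d-1},S^{d-3})$, and $Q$ acts faithfully on $S$.
\end{lemma}

\begin{proof}
We smooth the metric as in \cite{GT}. For $r\leq\varepsilon$ small and
$\theta\in\R/2\pi\Z$, the cone metric around $B$ is
$$dr^2+(k\sinh r)^2d\theta^2+\cosh^2r\,g_B~.$$
The tangent line to the graph of $k\sinh r$ at $\varepsilon$ is negative at
$r=0$. So we can replace $k\sinh r$ with a smooth function $\sigma$ that equals
$\sinh r$ near $0$, equals $k\sinh r$ near $\varepsilon$, and has
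$\sigma',\sigma''>0$ for $r>0$. The curvature operator of the new metric is
diagonal, with entries $-\sigma''/\sigma$, $-\sigma'\tanh r/\sigma$ and $-1$.

Thus $X$ has a smooth $Q$-invariant metric of negative curvature, for which $A$
is totally geodesic. The exponential map at a point of $A$ gives the
homeomorphism. An isometry of this metric which is trivial at infinity is the
identity.
\end{proof}

Let $\Delta$ be $\Gamma$ or $Q$. By Lemma \ref{lem:sphere}, the centraliser of
$\Gamma$ in $Q$ is trivial. We can therefore regard $Q$ as a subgroup of
$\Aut(\Delta)$, acting by conjugation.

\begin{lemma}\label{lem:aut}
The group $\Out(\Delta)$ is finite. The natural action of $\Aut(\Delta)$ on $S$
is faithful, and the stabiliser of three distinct points is finite. An
automorphism preserves the orientation of $S$ if and only if it acts trivially
on $H_d(\Delta;\Q)\cong\Q$.
\end{lemma}

\begin{proof}
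A hyperbolic group with infinite outer automorphism group splits over a
virtually cyclic subgroup \cite{Pau,BF}. Its boundary is then disconnected by
the removal of at most two points, which is false for $S^{d-1}$.

So $\Delta$ has finite index in $\Aut(\Delta)$. The latter is thus a hyperbolic
group with boundary $S$, and acts properly on distinct triples. If $\alpha$ acts
trivially on $S$, then $g$ and $\alpha(g)$ act in the same way for all
$g\in\Delta$, whence $\alpha=\mathrm{id}$.

For the last assertion, restrict $\alpha$ to a torsion-free characteristic
subgroup of finite index, and realise it by a homotopy equivalence of the
corresponding closed manifold. A lift extends continuously to the ball
$X\cup S$, and its degree equals that of its restriction to $S$.
\end{proof}

\subsection{Rotations at infinity}

The next definition includes the automorphisms that behave at infinity like
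rotations about an axis, whether or not they come from isometries.

\begin{defi}[The group $F_\Delta(A)$]
We denote by $F_\Delta(A)$ the group of elements of $\Aut(\Delta)$ that preserve
the orientation of $S$ and fix $\partial A$ pointwise. It contains $D_A$.
\end{defi}

\begin{lemma}\label{lem:smith}
The group $F_\Delta(A)$ is finite and cyclic. The fixed set in $S$ of each of its
non-trivial elements is exactly $\partial A$.
\end{lemma}

\begin{proof}
Since $d\geq4$, the set $\partial A$ is infinite, so the group is finite by
Lemma \ref{lem:aut}.

Let $f$ be an element of prime order $p$. By Smith theory (see
\cite[Chapters IV and V]{Bor} and \cite[Chapter III]{Bre}), its fixed set is a
$\Z/p\Z$-cohomology manifold of some dimension $r<d-1$, with the mod $p$
cohomology of $S^r$. The codimension $d-1-r$ is even, because $f$ preserves the
orientation. The fixed set contains $\partial A\cong S^{d-3}$, so $r=d-3\geq1$
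and the fixed set is connected. A proper closed subset of a compact connected
cohomology $r$-manifold has trivial \v{C}ech cohomology in degree $r$. Hence the
fixed set is $\partial A$.

It follows that $F_\Delta(A)$ acts freely on
$S\smallsetminus\partial A\cong S^1\times\R^{d-2}$. The quotient is an aspherical
manifold. Its fundamental group is therefore torsion-free, and it contains $\Z$
with finite index. So it is infinite cyclic, and $F_\Delta(A)$ is a quotient
of it.
\end{proof}

\section{Rigidity of the orbifold group}\label{sec:rigidity}

In this section we prove the analogue of Mostow's theorem for the action of $Q$
on $X$. Primes denote the objects attached to a second GT covering.

\begin{prop}\label{prop:rigid}
Every isomorphism $Q\to Q'$ is the conjugation by an isometry $X\to X'$.
\end{prop}

By Lemma \ref{lem:free}, the subgroup $K$ is characteristic in $Q$. The main
point is the following.

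\begin{lemma}\label{lem:kernel}
The kernel $\widehat K$ of $\Aut(Q)\to\Aut(\Lambda)$ is equal to $K$.
\end{lemma}

\begin{proof}
The centre of $\Lambda$ is trivial, so $\widehat K\cap Q=K$. Thus $K$ is normal
in $\widehat K$, and its index $m$ is finite by Lemma \ref{lem:aut}. We have to
show that $m=1$. For an axis $A$, let $E_A$ be the normaliser of $D_A$ in
$\widehat K$.

\step{1} \emph{The group $E_A$ surjects onto $\widehat K/K$.}

Let $\alpha\in\widehat K$. By Lemma \ref{lem:finite}, there is an axis $A'$ with
$\alpha(D_A)=D_{A'}$ and $\alpha(P_A\times D_A)=P_{A'}\times D_{A'}$. Hence
$P_A$ and $P_{A'}$ have the same image in $\Lambda$. This image acts cocompactly
on the projections of both axes to $\Hyp^d=X/K$, so the two projections coincide.
Therefore $gA'=A$ for some $g\in K$, and $g\alpha\in E_A$.

\step{2} \emph{We have $E_A<F_Q(A)$.}

The map $H_d(Q;\Q)\to H_d(\Lambda;\Q)$ is an isomorphism, so $\widehat K$
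preserves the orientation of $S$. Let $\alpha\in E_A$ and $g\in P_A$. Then
$g^{-1}\alpha(g)$ belongs to $(P_A\times D_A)\cap K=D_A$, which gives
$\alpha(g^k)=g^k$. So $\alpha$ fixes the attracting point of every non-trivial
$g\in P_A$. These points are dense in $\partial A$.

\step{3} \emph{Every finite subgroup $L<\widehat K$ is cyclic.}

By the previous steps and Lemma \ref{lem:smith}, the groups $E_A$ and
$\widehat K/K$ are cyclic. If $L\cap K$ is trivial, then $L$ embeds in
$\widehat K/K$. Otherwise $L\cap K$ lies in a unique $D_A$. Since $L$ normalises
$L\cap K$, it normalises this $D_A$, and so $L<E_A$.

\step{4} \emph{Conclusion.}

The group $\widehat K$ is virtually free by Lemma \ref{lem:free}. Any such
group, finitely generated or not, acts without inversions on a tree $T$ with
finite vertex stabilisers \cite{Sco}. As $K$ is generated by torsion elements,
which fix vertices, the graph $T/K$ is a tree \cite[Section I.5.4]{Ser}. The
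group $\widehat K/K$ acts on $T/K$. It fixes the image of a vertex or edge of $T$
exactly when the stabiliser of that vertex or edge surjects onto $\widehat K/K$.

Choose axes $A_1,A_2$ in different $K$-orbits, and vertices $v_i\in T$ fixed by
$E_{A_i}$. By Step 1, the group $\widehat K/K$ fixes the images of $v_1$ and
$v_2$, and hence the segment between them. Lift this segment to a path starting
at $v_1$. After translating $A_2$ and $v_2$ by an element of $K$, we can assume
that the path ends at $v_2$.

The stabiliser of each vertex and edge of the path is cyclic by Step 3, and has
order divisible by $m$. It thus has a unique subgroup of order $m$. By
uniqueness, this subgroup is the same for an edge and for its endpoints, so it is
a single group $L$ along the whole path. The order of $E_{A_i}$ is divisible by
$m$ too, whence $L<E_{A_1}\cap E_{A_2}$.

By Step 2, the group $L$ is contained in $F_Q(A_1)$ and fixes $\partial A_2$
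pointwise. Since $\partial A_2\not\subset\partial A_1$, Lemma \ref{lem:smith}
forces $L$ to be trivial. So $m=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $\phi\colon Q\to Q'$ be an isomorphism. By Lemma \ref{lem:finite}, we have
$k=k'$, and $\phi$ sends stabilisers of axes to stabilisers of axes. By
Lemma \ref{lem:free}, it induces an isomorphism $\Lambda\to\Lambda'$. By Mostow
rigidity \cite{Mos}, the latter is the conjugation by an isometry $f$ of
$\Hyp^d$.

A lift of $B$ is the convex hull of the limit set of its stabiliser. So $f$ maps
the preimage of $B$ onto that of $B'$. It is thus an isomorphism of orbifolds
$X/K\to X'/K'$, and lifts to an isometry $h\colon X\to X'$ with $hQh^{-1}=Q'$.
The automorphism $g\mapsto h^{-1}\phi(g)h$ of $Q$ belongs to $\widehat K$, so it
is inner by Lemma \ref{lem:kernel}.
\end{proof}

\section{Coverings with a given fundamental group}\label{sec:count}

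In this section we prove Theorem \ref{teo:main}. We now fix an abstract group
$\Gamma$, isomorphic to the fundamental group of the total space of some GT
covering. Let $S$ be its boundary, and let $G=\Out(\Gamma)$, a finite group.

\subsection{The pattern of a covering}

A \emph{marked covering} is a GT covering together with an isomorphism
$\pi_1(M_k)\cong\Gamma$. The marking identifies $\partial X$ with $S$, and $Q$
with a subgroup of $\Aut(\Gamma)$.

\begin{defi}[The pattern and the groups $C$, $R$, $N$]
The \emph{pattern} of a marked covering is the collection $\mathcal P$ of the
spheres $\partial A\subset S$, as $A$ varies among the axes. We define three
subgroups of $G$:
\begin{itemize}
\item $C=Q/\Gamma$;
\item $R$ is the image of $F_\Gamma(A)$, for any axis $A$;
\item $N$ is the stabiliser of $\mathcal P$.
\end{itemize}
\end{defi}

The pattern is a single $\Gamma$-orbit. So $R$ and $N$ are well defined, and they
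depend only on $\mathcal P$. As $\Gamma$ is torsion-free, the map
$F_\Gamma(A)\to R$ is an isomorphism. Thus $R$ is cyclic, and $C$ is its unique
subgroup of order $k$. Changing the marking by an automorphism of class $g\in G$
replaces $\mathcal P$ with $g\mathcal P$, and conjugates $C$, $R$ and $N$ by $g$.

\begin{lemma}\label{lem:N}
An automorphism of $\Gamma$ that preserves some $\partial A$ is the conjugation
by an isometry of $X$ normalising $Q$. If the pair has at most $a$ symmetries,
then $|N|\leq ak$.
\end{lemma}

\begin{proof}
Such an automorphism normalises the cyclic group $F_\Gamma(A)$, hence its
subgroup $D_A$, hence $Q=\Gamma D_A$. So it extends to an automorphism of $Q$,
and Proposition \ref{prop:rigid} applies.

Every element of $N$ has a representative that preserves $\partial A$. If
$\widehat Q$ is the normaliser of $Q$ in the isometry group of $X$, it follows
that $|N|\leq[\widehat Q:\Gamma]$. The group $\widehat Q/Q$ acts faithfully on
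$M$ by symmetries of the pair, so $[\widehat Q:\Gamma]\leq ak$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Two marked coverings with the same pattern and the same degree are equivalent.
\end{lemma}

\begin{proof}
They have the same group $R$, hence the same $C$ and the same $Q$. By
Proposition \ref{prop:rigid}, there is a $Q$-equivariant isometry $X\to X'$.
It descends to the quotients by $\Gamma$ and by $Q$.
\end{proof}

\begin{lemma}\label{lem:meet}
If two marked coverings satisfy $C\cap R'\neq\{1\}$, then they have the same
pattern.
\end{lemma}

\begin{proof}
Represent a non-trivial element of $C\cap R'$ by $f\in F_\Gamma(A')$, where $A'$
is an axis of the second covering. Then $f$ is a non-trivial torsion element of
$Q$. So $f\in D_A<F_\Gamma(A)$ for some axis $A$ of the first covering. By
Lemma \ref{lem:smith}, both $\partial A$ and $\partial A'$ are equal to the fixed
set of $f$. Each pattern is the $\Gamma$-orbit of this set.
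\end{proof}

\subsection{The count}

It remains to estimate how much of $G$ is taken up by each pattern.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Mark the $n$ coverings by the same group $\Gamma$, and sort them according to the
$G$-orbit of their pattern. By changing the markings, we can assume that the
patterns are $\mathcal P_1,\ldots,\mathcal P_s$, in pairwise distinct $G$-orbits.
Let $n_i$ be the number of coverings with pattern $\mathcal P_i$, and let $R_i$
and $N_i$ be the associated groups.

\step{1} By Lemma \ref{lem:equiv}, the $n_i$ coverings with pattern
$\mathcal P_i$ have distinct degrees. So their groups $C$ have distinct indices
in $R_i$, and one of them, say $C_i$, has index at least $n_i$. Applying
Lemma \ref{lem:N} to that covering, we obtain
\begin{equation}\label{eq:N}
|N_i|\leq a\,|C_i|\leq\frac{a\,|R_i|}{n_i}~.
\end{equation}

\step{2} Choose a prime $p_i$ dividing $|C_i|$, and let $U_i$ be the set of
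elements of $R_i$ whose order is divisible by $p_i$. Its complement in $R_i$ is a
proper subgroup, so
\begin{equation}\label{eq:U}
|U_i|\geq|R_i|/2~.
\end{equation}
Since $R_i$ is cyclic, every element of $U_i$ has a power in
$C_i\smallsetminus\{1\}$.

\step{3} Suppose that $gU_ig^{-1}$ and $hU_jh^{-1}$ intersect, for some
$g,h\in G$. Taking a power of a common element, we see that
$gC_ig^{-1}\cap hR_jh^{-1}$ is non-trivial. Lemma \ref{lem:meet} gives
$g\mathcal P_i=h\mathcal P_j$, which means that $i=j$ and $gN_i=hN_i$.

The sets $gU_ig^{-1}$ are therefore pairwise disjoint, as $i$ varies and $g$ runs
over representatives of $G/N_i$. None of them contains the identity. From
\eqref{eq:N} and \eqref{eq:U} we get
$$|G|>\sum_{i=1}^s\frac{|G|}{|N_i|}\,|U_i|
\geq\sum_{i=1}^s\frac{n_i\,|G|}{2a}=\frac{n\,|G|}{2a}~.$$
Hence $n<2a$.
\end{proof}

\begin{remark}\label{rem:limit}
Counting alone cannot give uniqueness when $a=2$. For $q\geq4$ a power of two,
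the group $\mathrm{PSL}(2,q)$ has cyclic subgroups of orders $q-1$ and $q+1$.
Each has index two in its normaliser, and meets its other conjugates trivially.
We do not know whether such a configuration can come from GT coverings.
\end{remark}

\section{Coverings of a fixed pair}\label{sec:fixed}

In this section we fix a pair with $a$ symmetries and prove
Theorem \ref{teo:fixed}. If $k'\geq2$, then $M_{k'}$ is not homotopy equivalent
to $M_1=M$, since a closed hyperbolic manifold has no self-map of degree
$\pm k'$. So we may assume $k\geq2$. Coverings of different degrees are
inequivalent, and thus case (1) and the last assertion follow from
Theorem \ref{teo:main}.

For the other two cases, let $Y$ be the \emph{sector} obtained by cutting $M$
along $W$. The manifold $M_k$ is a cyclic chain of $k$ copies of $Y$. The copies
of $Y$ and $W$ are locally convex and $\pi_1$-injective in $M_k$
\cite[Section 2]{SV}.

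\subsection{Doubles}

Here the coverings are related by folding maps.

\begin{proof}[Proof of Theorem \ref{teo:fixed}(2)]
Let $W'$ be the closure of $\partial H\smallsetminus W$. Then $Y$ consists of two
copies of $H$ glued along $W'$, and $M_k$ is a cyclic chain of copies
$H_1,\ldots,H_{2k}$ of $H$, glued alternately along $W'$ and $W$. Define
$M_{k+1}\to M_k$ by sending $H_1,H_2,H_3$ to $H_1$, and $H_j$ to $H_{j-2}$ for
$j\geq4$, always by the identity of $H$. This map is continuous and has degree
one. So it is surjective on fundamental groups.

It is not injective on fundamental groups. Indeed, it retracts the sector
$Y=H_1\cup H_2$ onto $H_1$, and $\pi_1(H_1)\neq\pi_1(Y)$ by van Kampen's theorem.
Here we use that no component of $W'$ carries all of $\pi_1(H)$, since the limit
set of $\pi_1(H)$ is not contained in the boundary of a hyperplane.

By composition, we obtain a non-injective epimorphism
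$\pi_1(M_{k'})\to\pi_1(M_k)$. Torsion-free hyperbolic groups are Hopfian
\cite{Sel}, so the two groups are not isomorphic.
\end{proof}

\subsection{Large degrees}

We use the following result of Sisto and Viaggi.

\begin{theorem}[{\cite[Theorem C]{SV}}]\label{teo:SV}
There is a constant $I$, depending on the pair and its wall, such that for all
$k\geq2$ there are at most $Ik$ conjugacy classes of injective homomorphisms
$\pi_1(Y)\to\pi_1(M_k)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{teo:fixed}(3)]
We first bound $G$, and then compute the order of $R$.

\step{1} \emph{We have $|\Out(\pi_1(M_k))|\leq2Ik$.}

This group permutes the conjugacy classes of Theorem \ref{teo:SV}. An element
that fixes the class of an inclusion $Y\subset M_k$ is represented by an
automorphism which is the identity on $\pi_1(Y)$, and so on its subgroups
$\pi_1(W)$ and $\pi_1(B)$. By Lemma \ref{lem:N}, this automorphism is the
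conjugation by an isometry of $X$. The isometry fixes the limit set of $\pi_1(W)$
pointwise. It thus fixes pointwise its convex hull, which is a lift of $W$.

An isometry of $X$ is determined by its differential at a non-singular point, so
at most two isometries fix this hypersurface pointwise. The stabiliser has
therefore order at most two, and the bound follows.

\step{2} \emph{The order of $R$.}

Call \emph{rotation} an orientation-preserving isometry of $M$ fixing $B$
pointwise. Let $m_k\leq a$ be the number of rotations that lift to $M_k$. By
Lemma \ref{lem:N}, the group $F_\Gamma(A)$ consists of the orientation-preserving
isometries of $X$ that normalise $\Gamma$ and $Q$ and fix $A$ pointwise. It maps
onto the group of rotations that lift to $M_k$, with kernel $D_A$. Hence
$$|R|=k\,m_k~.$$

For a rotation $\rho$, both $w$ and $\rho^*w$ take value $1$ on the meridian. So
$\rho$ lifts to $M_k$ if and only if $\rho^*w-w$ is divisible by $k$. There are
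finitely many rotations, so there is $I'$ such that, for $k>I'$, this happens
only when $\rho^*w=w$. Thus $m_k$ is independent of $k$ for $k>I'$.

\step{3} \emph{Conclusion.}

Put $J=\max\{2I,aI'\}$. Suppose that $M_k\simeq M_{k'}$, with $2\leq k<k'$ and
$k'>J$, and mark both coverings by the same group. By Step 1,
$$|C|\,|C'|=kk'>2Ik\geq|G|~,$$
so $C\cap C'$ is non-trivial. By Lemma \ref{lem:meet}, the two patterns agree, and
hence $R=R'$. Step 2 gives $k\,m_k=k'm_{k'}$. In particular $k\geq k'/a>I'$, so
$m_k=m_{k'}$. Then $k=k'$, a contradiction.
\end{proof}

\section{Asymmetric pairs}\label{sec:asym}

We end by showing that the symmetries of a pair can be removed in a finite cover.
The hypothesis below holds when $M$ is arithmetic of simplest type \cite{BHW}.

\begin{prop}\label{prop:asym}
Let $(M,B)$ be a pair such that every convex cocompact subgroup of
$\Lambda=\pi_1(M)$ is separable. Then $W$ lifts to a finite cover $M'$ of $M$ in
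such a way that $(M',\partial W)$ is asymmetric.
\end{prop}

\begin{proof}
Fix lifts $\widetilde B\subset\widetilde W\subset\Hyp^d$, with stabilisers $P<L$
in $\Lambda$. Given $P<\Theta<\Lambda$ and $t>0$, let $\Theta_t$ be the subgroup
generated by the $g\in\Theta$ with
$\mathrm{dist}(\widetilde B,g\widetilde B)\leq t$. An isometry that preserves
$\widetilde B$ and normalises $\Theta$ also normalises $\Theta_t$. Choose $s$
such that $L_s=L$.

Let $E$ be the group of isometries of $\Hyp^d$ that preserve $\widetilde B$ and
normalise $L$. It preserves $\widetilde W$, the convex hull of the limit set of
$L$. Since $W$ has finitely many isometries, $\widehat L=LE$ contains $L$ with
finite index. Note that $E\cap L=P$.

The pairs of fixed points of elements of $\Lambda$ are dense in
$\partial\Hyp^d\times\partial\Hyp^d$. So there is $g\in\Lambda$ whose fixed
points lie in the domain of discontinuity of $\widehat L$, in distinct orbits and
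with trivial stabilisers. Choose closed half-spaces $V^\pm$ about these points,
at distance more than $s$ from $\widetilde W$, and so small that all the
half-spaces $uV^\pm$, for $u\in\widehat L$, have disjoint closures. Up to taking
a power, $g^{\pm1}$ maps the complement of $V^\mp$ into $V^\pm$.

By Klein's combination theorem, $\widehat L$ and $g$ generate the free product
$\widehat L*\langle g\rangle$, and $\Theta=L*\langle g\rangle$ is a convex
cocompact subgroup of $\Lambda$. Every element of $\Theta\smallsetminus L$ maps
$\widetilde B$ into a translate $uV^\pm$, so $\Theta_s=L$. Moreover, if
$u\in E\smallsetminus P$, then $ugu^{-1}\notin\Theta$ by the normal form in a
free product.

Choose $t\geq s$ with $\Theta_t=\Theta$. The elements $h\in\Lambda$ with
$\mathrm{dist}(\widetilde B,h\widetilde B)\leq t$ form finitely many double
cosets of $P$. By separability, there is a finite-index subgroup
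$\Lambda'<\Lambda$ that contains $\Theta$ and avoids all those double cosets
which are not in $\Theta$. Then $\Lambda'_s=L$ and $\Lambda'_t=\Theta$.

As $L<\Lambda'$, the wall lifts to $M'=\Hyp^d/\Lambda'$. A symmetry of the new
pair lifts to an isometry $u$ that preserves $\widetilde B$ and normalises
$\Lambda'$. It thus normalises $L$ and $\Theta$. The first condition gives
$u\in E$, and the second then gives $u\in P$. So the symmetry is the identity.
\end{proof}

\end{document}
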